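\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal Q}
\newcommand{\goesto}[1]{\xrightarrow{#1}}
\newcommand{\jump}{\rightsquigarrow}
\newcommand{\fx}{\sqsubseteq_{\mathrm{fx}}}
\newcommand{\proxy}{\sqsubseteq_{\mathrm{xy}}}
\newcommand{\restate}[3]{\medskip\noindent\textbf{#1~\ref{#2}.} \emph{#3}}

\title{Fixed-Word Simulation can do without Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Clemente proved that fixed-word delayed simulation is good for quotienting B\"uchi automata,
and that it does not grow when Duplicator is given several pebbles.
We give a short, self-contained proof of both statements.
The original analysis of pebbles uses ordinal ranks up to $\omega^2$.
We replace it by strategy stealing:
once the word is fixed, any two states are comparable,
so Duplicator need only keep up with her greatest pebble.
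The lemma that lets her do so also proves the quotienting theorem,
as well as the soundness of proxy simulations.
\end{abstract}

\section{Introduction}

Finding a smallest automaton for a given language is intractable in the presence of nondeterminism \cite{JR}.
A common substitute is \emph{quotienting}, which merges states that simulate each other.
For B\"uchi automata the simulation has to be chosen with care, since merging may create accepting runs on new words.
A relation for which this never happens is \emph{good for quotienting} (GFQ).
The standard example is delayed simulation \cite{EWS}.
In its game Spoiler and Duplicator build one path each,
and every accepting state of Spoiler must be answered, then or later, by an accepting state of Duplicator.

Clemente \cite{Cle} asked how much Duplicator can be helped before the relation stops being GFQ.
Showing her the whole of Spoiler's path is too much.
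His main result concerns \emph{fixed-word} delayed simulation, where she is shown only the input word.
It has two parts: this relation is GFQ \cite[Theorem~1]{Cle},
and it stays the same if she may also use several pebbles \cite[Theorem~3]{Cle}.

The two parts have separate proofs in \cite{Cle}.
The first goes through coherent sequences of paths, jumping-safe relations,
and a growing chain of simultaneous simulation games.
The second prunes the graph of runs transfinitely, assigns ordinal ranks to its vertices,
proves four lemmas on these ranks, and derives from them a strategy for each player.

We obtain both parts from one lemma.
A \emph{jumping path} may, after each edge, drop to any vertex simulated by the current one.
The lemma says that a true path can answer a jumping path, even if the latter is revealed one step at a time.
A run of the quotient is a jumping path, and this gives the first part.
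For the second, observe that on a fixed word a winning strategy of Spoiler
is also a winning strategy of Duplicator with the two sides exchanged.
Hence any two vertices on a level are comparable, and Duplicator always has a greatest pebble.
With one bit of bookkeeping per pebble, the greatest pebbles form a jumping path, and the lemma applies again.

These proofs use no ranks, no K\"onig's lemma, and no bound on the number of states.
The same lemma also shows that the proxy simulations of \cite{Cle} are GFQ.
We do not revisit the complexity bounds of that paper or its general theory of refinement transformers.
The appendix contains all proofs, and none of them relies on a result of \cite{Cle}.

\paragraph{Related work.}
Keeping a true path above a run of the quotient, and starting a fresh game at an accepting state,
is the method of Etessami, Wilke and Schuller \cite{EWS} for ordinary delayed simulation;
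Fritz and Wilke \cite{FW} develop it for alternating automata.
Lemma~\ref{lem:track} is a version of their argument.
What is new here is the reduction of the multipebble theorem to it.
Multipebble simulations are due to Etessami \cite{Ete}.
The only earlier proof of their fixed-word collapse known to us is Clemente's, whose ranks extend those of \cite{KV}.
Comparability is a by-product of his ranks; our direct proof of it follows the pattern of Wadge's lemma \cite{Wad}.
Our bookkeeping adapts the obligation bit of \cite{EWS} and the breakpoints of \cite{MH}.
Later work on lookahead \cite{CM,HLL,AJP} and on multiple tokens \cite{BK}
treats games in which the word is revealed gradually.

\section{Preliminaries}

\paragraph{Games.}
A \emph{layered graph} has its vertices partitioned into levels $0,1,2,\dots$, which may be infinite.
Every edge $u\to u'$ leads from one level to the next, every vertex has a successor,
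and some vertices are \emph{accepting}.
Sequences of vertices are infinite and indexed by level, so that $x_t$ lies on level $t$.
For two sequences starting on the same level, $y$ \emph{answers} $x$ if
\[
  \text{for every accepting $x_i$ there is an accepting $y_j$ with $j\ge i$.}
\]
This relation is reflexive and transitive.

Let $u,v$ be vertices on the same level.
In the game $G(u,v)$, Spoiler builds a path from $u$ and Duplicator builds a path from $v$.
In each round Spoiler adds an edge, and then Duplicator does.
Duplicator wins if her path answers Spoiler's.
We write $u\preceq v$ if she has a winning strategy.
Strategies may depend on the whole history.

\paragraph{Automata.}
Let $\A=(Q,\Sigma,I,\Delta,F)$ be a nondeterministic B\"uchi automaton,
with finite state set $Q$, initial states $I$ and accepting states $F$.
We write $q\goesto a q'$ for $(q,a,q')\in\Delta$.
As in \cite{Cle}, every state has a transition on every letter.
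A word $w=a_0a_1\cdots$ defines a layered graph $D_w$ whose level $t$ is $Q\times\{t\}$.
It has an edge $(q,t)\to(q',t+1)$ when $q\goesto{a_t}q'$, and $(q,t)$ is accepting when $q\in F$.
The automaton accepts $w$ if some path from $I\times\{0\}$ has infinitely many accepting vertices.

\paragraph{Quotients.}
A relation $S$ on $Q$ induces the equivalence ${\approx}=S^*\cap(S^*)^{-1}$.
The states of the \emph{quotient} are the classes of $\approx$.
A class is initial if it meets $I$ and accepting if it meets $F$,
and $C\goesto a C'$ if $q\goesto a q'$ for some $q\in C$, $q'\in C'$.
We call $S$ GFQ if the quotient and $\A$ accept the same words.
Accepting runs of $\A$ project to accepting runs of the quotient, so only the converse inclusion needs proof.

\section{Quotienting with fixed-word simulations}
\label{sec:main}

This section states the two parts of the main theorem.
The tools for proving them follow in Sections~\ref{sec:jump} and~\ref{sec:greatest}.

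\subsection{One pebble}

Write $q\sqsubseteq_w s$ if $(q,0)\preceq(s,0)$ in $D_w$.
\emph{Fixed-word delayed simulation} $q\fx s$ holds if $q\sqsubseteq_w s$ for all $w\in\Sigma^\omega$.

\begin{theorem}\label{thm:gfq}
The relation $\fx$ is GFQ.
\end{theorem}

\subsection{Several pebbles}

A \emph{pebble sequence} from a vertex $v_0$ on level $0$ is a sequence $P$ of nonempty finite sets
$P_0=\{v_0\},P_1,P_2,\dots$ in which every vertex of $P_{t+1}$ has a predecessor in $P_t$.
For $i\le j$, a pebble $p\in P_j$ \emph{has been accepting since $i$} if $p$ is accepting,
or if $i<j$ and some predecessor of $p$ in $P_{j-1}$ has been accepting since $i$.
We say that $P$ \emph{discharges} $i$ if, for some $j\ge i$, all pebbles in $P_j$ have been accepting since $i$.

In the $k$-pebble game on $D_w$, Spoiler builds a path $u$ from $(q,0)$.
Duplicator builds a pebble sequence $P$ from $(s,0)$ with all $|P_t|\le k$, choosing $P_{t+1}$ after seeing $u_{t+1}$.
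She wins if $P$ discharges every $i$ for which $u_i$ is accepting.
Write $q\sqsubseteq^k_w s$ if she has a winning strategy, and $q\fx^k s$ if this holds for all $w$.

\begin{theorem}\label{thm:collapse}
For all $k\ge1$, $w\in\Sigma^\omega$ and $q,s\in Q$, we have $q\sqsubseteq^k_w s$ iff $q\sqsubseteq_w s$.
In particular, ${\fx^k}={\fx}$.
\end{theorem}

\section{Jumping paths}
\label{sec:jump}

Fix a layered graph.
Write $x\jump x'$ if $x'\preceq z$ for some successor $z$ of $x$.
A \emph{jumping path} is a sequence $x_0\jump x_1\jump\cdots$.
We need three routine properties of simulation.

\begin{lemma}\label{lem:basic}
\textup{(a)} On each level, $\preceq$ is a preorder.
\textup{(b)} If a winning strategy of Duplicator produces the path $v$ against the path $u$, then $u_t\preceq v_t$ for all $t$.
\textup{(c)} If $x\jump x'$ and $x\preceq y$, then $y\jump x'$.
\end{lemma}

By (c), an imaginary Spoiler can stay above a jumping path while moving along true edges.
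Duplicator's replies to this Spoiler stay above it too.
Whenever she owes no answer, she puts the imaginary Spoiler back on the jumping path.
This yields the lemma behind all our theorems.

\begin{lemma}\label{lem:track}
Let $x$ be a jumping path and let $x_0\preceq v_0$.
Then some path $v$ from $v_0$ answers $x$.
Moreover, $v$ can be built online: $v_t$ depends only on $v_0$ and $x_0,\dots,x_t$.
\end{lemma}

Theorem~\ref{thm:gfq} follows by taking for $x$ a sequence of representatives of an accepting run of the quotient.

\section{Greatest pebbles}
\label{sec:greatest}

We now turn a pebble sequence into a jumping path.
In a layered graph Spoiler chooses no letters, so Duplicator can use any strategy of Spoiler as her own.
This has the following consequence.

\begin{lemma}\label{lem:total}
If $u$ and $v$ lie on the same level, then $u\preceq v$ or $v\preceq u$.
\end{lemma}

Thus every nonempty finite subset of a level has a greatest element.
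Taking the greatest pebble is not quite enough, however.
Consider the one-letter automaton with transitions $b\to b$, $b\to f$, $f\to d$, $d\to d$, where only $f$ is accepting
(a fragment of an example in \cite{Cle}).
The sequence $\{b\},\{b,f\},\{b,d\},\{d\},\{d\},\dots$ discharges $0$,
but its greatest pebbles $b,b,b,d,d,\dots$ are never accepting.
The remedy is to let a pebble count as accepting until its visit has been credited.

\paragraph{Twins.}
For each non-accepting vertex $p$, add to the graph an accepting vertex $p^+$
on the same level, with the same successors and no predecessors.
For accepting $p$, let $p^+=p$.
The result is a layered graph, so the lemmas above apply to it.
Games between old vertices are unchanged.

\paragraph{Marks.}
Given a pebble sequence $P$, we define marks and vertices $x_t$ by induction on $t$.
\begin{itemize}
\item A pebble $p\in P_t$ is \emph{marked} if it is accepting,
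or if $t>0$, $x_{t-1}$ is not accepting, and $p$ has a marked predecessor in $P_{t-1}$.
Let $\bar p=p^+$ if $p$ is marked, and $\bar p=p$ otherwise.
\item The vertex $x_t$ is a $\preceq$-greatest element of $\{\bar p\mid p\in P_t\}$, with ties broken by a fixed rule.
\end{itemize}
So $x_t$ depends only on $P_0,\dots,P_t$, and $x_0$ is the single vertex of $P_0$.
In the example, $x$ is $b,b,b,d^+,d,\dots$.

\begin{lemma}\label{lem:greatest}
The sequence $x$ is a jumping path.
If $P$ discharges $i$, then $x_j$ is accepting for some $j\ge i$.
\end{lemma}

Theorem~\ref{thm:collapse} follows:
Duplicator runs her multipebble strategy privately, computes $x$, and answers $x$ by Lemma~\ref{lem:track}.

\section{Proxy simulations}
\label{sec:proxy}

Lemma~\ref{lem:track} also covers the polynomial-time relations introduced in \cite{Cle}.
Let $R$ be \emph{backward direct simulation} \cite{SB}, the largest preorder on $Q$ such that $q\mathrel R s$ implies:
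\begin{itemize}
\item[] (B1) if $q'\goesto a q$, then $s'\goesto a s$ for some $s'$ with $q'\mathrel R s'$;
\item[] (B2) if $q\in F$ then $s\in F$, and if $q\in I$ then $s\in I$.
\end{itemize}
A transition $\hat q\goesto a q'$ is \emph{available from} $q$ if $q\mathrel R\hat q$,
and it is \emph{accepting} if $\hat q\in F$.
In a round of the proxy game from $(q,s)$, Spoiler picks a transition available from $q$,
and Duplicator picks a transition on the same letter available from $s$.
Play continues from the two targets.
Duplicator wins if each accepting transition of Spoiler is matched by an accepting transition of hers in the same or a later round.
\emph{Delayed proxy simulation} $q\proxy s$ holds if she has a winning strategy.

\begin{theorem}\label{thm:proxy}
The relation $\proxy$ is GFQ.
\end{theorem}

Direct proxy simulation demands the match in the same round.
It is contained in $\proxy$, and is therefore GFQ as well.

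\section{Conclusions and Future Work}

Quotienting and the elimination of pebbles are two instances of one task, that of answering a jumping path.
The proofs of Theorems~\ref{thm:gfq} and~\ref{thm:collapse} never use that $Q$ is finite,
and they use the bound $k$ only to know that each $P_t$ is finite.
Both theorems therefore hold for infinite automata, even infinitely branching ones,
and the number of pebbles may grow without bound during a play.

Comparability depends on the word being fixed.
It would be interesting to know whether a weaker form of it, such as a bound on the size of antichains,
limits the number of useful pebbles when Spoiler reveals only part of the word.

\begin{thebibliography}{99}

\bibitem{AJP} R.~Acharya, M.~Jurdzi\'nski, K.~Prakash.
Lookahead games and efficient determinisation of history-deterministic B\"uchi automata.
ICALP 2024. arXiv:2404.17530.

\bibitem{BK} M.~Bagnol, D.~Kuperberg.
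B\"uchi good-for-games automata are efficiently recognizable.
FSTTCS 2018.

\bibitem{Cle} L.~Clemente.
B\"uchi automata can have smaller quotients.
ICALP 2011. Full version: arXiv:1102.3285.

\bibitem{CM} L.~Clemente, R.~Mayr.
Efficient reduction of nondeterministic automata with application to language inclusion testing.
Log. Methods Comput. Sci. 15(1), 12:1--12:73, 2019.

\bibitem{Ete} K.~Etessami.
A hierarchy of polynomial-time computable simulations for automata.
CONCUR 2002.

\bibitem{EWS} K.~Etessami, T.~Wilke, R.~A. Schuller.
Fair simulation relations, parity games, and state space reduction for B\"uchi automata.
SIAM J. Comput. 34(5), 1159--1175, 2005.

\bibitem{FW} C.~Fritz, T.~Wilke.
Simulation relations for alternating B\"uchi automata.
Theoret. Comput. Sci. 338, 275--314, 2005.

\bibitem{HLL} M.~Hutagalung, M.~Lange, E.~Lozes.
Buffered simulation games for B\"uchi automata.
AFL 2014. arXiv:1405.5609.

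\bibitem{JR} T.~Jiang, B.~Ravikumar.
Minimal NFA problems are hard.
SIAM J. Comput. 22(6), 1117--1141, 1993.

\bibitem{KV} O.~Kupferman, M.~Y. Vardi.
Weak alternating automata are not that weak.
ACM Trans. Comput. Log. 2(3), 408--429, 2001.

\bibitem{MH} S.~Miyano, T.~Hayashi.
Alternating finite automata on $\omega$-words.
Theoret. Comput. Sci. 32, 321--330, 1984.

\bibitem{SB} F.~Somenzi, R.~Bloem.
Efficient B\"uchi automata from LTL formulae.
CAV 2000.

\bibitem{Wad} W.~W. Wadge.
Reducibility and determinateness on the Baire space.
PhD thesis, University of California, Berkeley, 1983.

\bibitem{Wol} P.~Wolfe.
The strict determinateness of certain infinite games.
Pacific J. Math. 5, 841--847, 1955.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:jump}}

\restate{Lemma}{lem:basic}{(a) On each level, $\preceq$ is a preorder.
(b) If a winning strategy of Duplicator produces $v$ against $u$, then $u_t\preceq v_t$ for all $t$.
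(c) If $x\jump x'$ and $x\preceq y$, then $y\jump x'$.}

\begin{proof}
(a) For reflexivity, Duplicator copies Spoiler.
For transitivity, she feeds the replies of the first strategy to the second as Spoiler's moves.
This wins because answering is transitive.

(b) If one path answers another, the same holds for their suffixes from level $t$.
So the remainder of the strategy wins $G(u_t,v_t)$.

(c) Let $x\to z$ with $x'\preceq z$, and let $y'$ be the reply to $z$ of a winning strategy in $G(x,y)$.
Then $y\to y'$, and $x'\preceq z\preceq y'$ by (b).
\qed
\end{proof}

\restate{Lemma}{lem:track}{If $x$ is a jumping path and $x_0\preceq v_0$,
then a path $v$ from $v_0$ that answers $x$ can be built online.}

\begin{proof}
We maintain $x_t\preceq v_t$ and work in phases.
A phase starting on level $m$ is a play of $G(x_m,v_m)$ in which Duplicator follows a winning strategy.
We choose Spoiler's path $y$, starting from $y_m=x_m$, so that $x_t\preceq y_t$.
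When $x_{t+1}$ is revealed, Lemma~\ref{lem:basic}(c) gives a successor $y_{t+1}$ of $y_t$ with $x_{t+1}\preceq y_{t+1}$.
Spoiler plays it, and $v_{t+1}$ is the reply.
By Lemma~\ref{lem:basic}(b),
\[
  x_{t+1}\preceq y_{t+1}\preceq v_{t+1},
\]
so a new phase may start after any round.

If $x_m$ is not accepting, we end the phase after one round.
If $x_m$ is accepting, we end it after its first move $v_j\to v_{j+1}$ with $v_j$ accepting.
Such a move occurs because the strategy is winning.

Now let $x_i$ be accepting, and consider the phase containing the move $v_i\to v_{i+1}$.
Its starting vertex $x_m$ is accepting, since either $m=i$ or the phase has more than one round.
So its last move leaves an accepting vertex $v_j$, and $j\ge i$.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:greatest}}

We use that $G(u,v)$ is \emph{determined}: one of the players has a winning strategy.
This is a case of the classical determinacy of $G_\delta$ games \cite{Wol}.
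Its short proof is recalled at the end of this section.

\restate{Lemma}{lem:total}{If $u$ and $v$ lie on the same level, then $u\preceq v$ or $v\preceq u$.}

\begin{proof}
If $u\not\preceq v$, then Spoiler has a winning strategy in $G(u,v)$.
It extends the path from $u$ to level $t+1$ knowing the path from $v$ only up to level $t$,
so Duplicator can use it in $G(v,u)$.
In every resulting play, some $u_i$ is accepting while no $v_j$ with $j\ge i$ is.
Every accepting $v_j$ therefore has $j<i$ and is answered by $u_i$.
Hence $v\preceq u$.
\qed
\end{proof}

\restate{Lemma}{lem:greatest}{The sequence $x$ is a jumping path.
If $P$ discharges $i$, then $x_j$ is accepting for some $j\ge i$.}

\begin{proof}
Let $x_{t+1}=\bar r$ with $r\in P_{t+1}$. We show that $x_t\jump\bar r$.

If $\bar r=r$, take a predecessor $p\in P_t$ of $r$.
Then $\bar p\to r$ and $\bar p\preceq x_t$, so $x_t\jump r$ by Lemma~\ref{lem:basic}(c).

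Otherwise $r$ is marked but not accepting.
Then $x_t$ is not accepting, and $r$ has a marked predecessor $p\in P_t$, so that $p^+\preceq x_t$.
Fix a winning strategy in $G(p^+,x_t)$, and let $z$ be its reply to the move $p^+\to r$.
In every continuation, Duplicator's path from $z$ answers Spoiler's path from $r$.
It also contains an accepting vertex, because $p^+$ is accepting and $x_t$ is not.
So the remainder of the strategy wins $G(r^+,z)$.
Thus $x_t\to z$ and $\bar r=r^+\preceq z$, as required.

For the second claim, suppose that all pebbles in $P_j$ have been accepting since $i$,
and that none of $x_i,\dots,x_{j-1}$ is accepting.
By induction on $t=i,\dots,j$, every pebble in $P_t$ that has been accepting since $i$ is marked.
So all of $P_j$ is marked, and $x_j$ is accepting.
\qed
\end{proof}

\paragraph{Determinacy.}
Call a history of complete rounds \emph{viable} if Spoiler has no winning strategy from it.
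Let $S_i$ consist of the viable histories that have reached level $i$
and in which $u_i$ is either not accepting or already answered.
From a viable history, Duplicator can force the play into $S_i$.
Indeed, otherwise Spoiler can move in every round so that she remains unable to force it, and $S_i$ is never reached.
If the history ever ceases to be viable, Spoiler switches to a winning strategy.
If it never does, $u_i$ is accepting and is never answered.
Spoiler wins either way, contradicting viability.
So if the empty history is viable, Duplicator wins by forcing $S_i$ for each level $i$ of the game in turn.

\section{Proofs of Theorems~\ref{thm:gfq} and~\ref{thm:collapse}}

\restate{Theorem}{thm:gfq}{The relation $\fx$ is GFQ.}

\begin{proof}
Let $C_0\goesto{a_0}C_1\goesto{a_1}\cdots$ be an accepting run of the quotient on $w$.
If $q\fx s$, then $(q,t)\preceq(s,t)$ in $D_w$, by the definition of $\fx$ applied to $a_ta_{t+1}\cdots$.
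So all vertices in $C_t\times\{t\}$ are $\preceq$-equivalent.
Choose $x_t$ among them, accepting if possible.
Some edge leads from a vertex equivalent to $x_t$ to a vertex equivalent to $x_{t+1}$,
so $x_t\jump x_{t+1}$ by Lemma~\ref{lem:basic}(c).
Apply Lemma~\ref{lem:track} with $v_0\in(C_0\cap I)\times\{0\}$.
Infinitely many $x_t$ are accepting, hence so are infinitely many $v_t$, and $\A$ accepts $w$.
\qed
\end{proof}

\restate{Theorem}{thm:collapse}{For all $k\ge1$, $w\in\Sigma^\omega$ and $q,s\in Q$,
we have $q\sqsubseteq^k_w s$ iff $q\sqsubseteq_w s$.}

\begin{proof}
If $q\sqsubseteq_w s$, then Duplicator wins the $k$-pebble game with singletons.

Conversely, fix a winning $k$-pebble strategy, and add twins to $D_w$.
As Spoiler builds a path $u$ from $(q,0)$, the strategy builds a pebble sequence $P$ from $(s,0)$.
Lemma~\ref{lem:greatest} turns $P$ into a jumping path $x$ from $(s,0)$, and $x$ answers $u$ because the strategy is winning.
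Lemma~\ref{lem:track} turns $x$ into a path $v$ from $(s,0)$ that answers $x$, and hence $u$.
This path lies in $D_w$, since no edge enters a new vertex.
All three constructions are online, so $v_t$ depends only on $u_0,\dots,u_t$.
Playing $v$ is thus a winning strategy with one pebble.
\qed
\end{proof}

\section{Proof for Section~\ref{sec:proxy}}

\restate{Theorem}{thm:proxy}{The relation $\proxy$ is GFQ.}

\begin{proof}
Let $C_0\goesto{a_0}C_1\goesto{a_1}\cdots$ be an accepting run of the quotient on $w$.
Form the layered graph whose level $t$ is a copy of the set of $a_t$-transitions of $\A$,
with the accepting transitions as accepting vertices.
The successors of a transition are the transitions on the next level that are available from its target.
We claim:
\begin{quote}
$(*)$ If $q\approx s$ and the vertex $e$ is available from $q$,
then $e\preceq e'$ for some vertex $e'$ available from $s$.
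\end{quote}
If $q\proxy s$, let $e'$ be the reply of a winning strategy to the opening move $e$.
The proxy game with these opening moves, continued along the remaining letters of $w$, is $G(e,e')$.
The general case follows because $\preceq$ is a preorder.

Choose $q_t\in C_t$, in $F$ if possible, and an $a_t$-transition $e_t$ from a state in $C_t$ to a state in $C_{t+1}$.
By $(*)$, we have $e_t\preceq x_t$ for some $x_t$ available from $q_t$.
By (B2), $x_t$ is accepting whenever $q_t\in F$.
The target of $e_t$ is equivalent to $q_{t+1}$, so $(*)$ gives $e_t\jump x_{t+1}$, and hence $x_t\jump x_{t+1}$.
By $(*)$ once more, $x_0\preceq v_0$ for some $v_0$ available from a state $s_0\in C_0\cap I$.
Lemma~\ref{lem:track} now gives
\[
  s_0\mathrel R\hat s_0\goesto{a_0}s_1\mathrel R\hat s_1\goesto{a_1}\cdots
\]
with $\hat s_t\in F$ for infinitely many $t$.

The sets $U_t=\{r\in Q\mid\hat s_t\mathrel R r\}$ are finite and nonempty.
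Every $r\in U_{t+1}$ satisfies $s_{t+1}\mathrel R r$, so by (B1) it has an $a_t$-predecessor in $U_t$.
K\"onig's lemma yields a path $r_0\goesto{a_0}r_1\goesto{a_1}\cdots$ with $r_t\in U_t$ for all $t$.
By (B2), it starts in $I$ and visits $F$ infinitely often.
\qed
\end{proof}

\end{document}
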